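\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\nb}{\overline{\mathfrak n}}
\newcommand{\cO}{\mathcal O_1}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\title{A short construction of the Dvorsky--Sahi\\ minimal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

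\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A simple real Jordan algebra of rank $n\ge 2$ can be realized as the abelian
nilradical $N$ of a maximal parabolic subgroup $P=LN$ of a simple Lie group
$G$. A minimal nonzero $L$-orbit $\cO$ in the dual of $N$ has an equivariant
measure $\mu$, and $P$ acts on $L^2(\cO,d\mu)$ by an irreducible unitary
representation $\pi_1$. The question is whether this action comes from $G$.

For Euclidean Jordan algebras it does, after passing to a cover
\cite{VR,S1}. We are concerned with the non-Euclidean algebras, leaving out
$\R^{p,q}$ with $p\ne q$. Each of these determines two root multiplicities
$d$ and $e$, which are defined in Section 1 and tabulated in the appendix. Put
\[
\tau=\frac{d-e-1}{2},\qquad \psi(y)=|y|^{-\tau}K_\tau(|y|),
\]
where $K_\tau$ is the $K$-Bessel function and $|y|$ is the norm of Subsection
\ref{cayley}. We give a short proof of the main theorem of Dvorsky and Sahi
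\cite{DS2}.

\begin{theorem}\label{main}
There is a unitary representation of $G$ on $L^2(\cO,d\mu)$ which agrees with
$\pi_1$ on $P$ and has $\psi$ as its spherical vector.
\end{theorem}

The original proof identifies the Fourier transform of $\psi\,d\mu$ with a
vector in a degenerate principal series. It then uses Sahi's theorem \cite{S2}
that this series has a unitarizable spherical submodule, and a theorem of
Poguntke to compare the two inner products. Orbits of higher rank are treated
in \cite{DS3,BSZ}. The paper \cite{DS2} also applies Theorem \ref{main} to
tensor powers of $\pi_1$; we do not revisit that application.

The most direct proofs that we know, and the closest to ours, are those of
Hilgert, Kobayashi and M\"ollers \cite{HKM} and of M\"ollers and Schwarz
\cite{MS}, both of which cover further cases. There the opposite nilradical
acts by second order \emph{Bessel operators}, which go back to Dib \cite{D}
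and Mano (see \cite{KM}). These operators are shown to be tangential to the
orbit and symmetric, by means of zeta functions in \cite{HKM} and of local
coordinates in \cite{MS}. One then shows that the whole $(\g,\fk)$-module
generated by $\psi$ lies in $L^2$, and integrates this module to the group.

We use the same vector and the same operators, but need much less about them.
Since $G=PK$, the $P$-translates of $\psi$ form a family $\psi_z$ indexed by
$z\in G/K$, and the only possible extension of $\pi_1$ is
$g\psi_z=\psi_{gz}$. All that has to be proved is that the inner product of
$\psi_z$ and $\psi_{z'}$ is unchanged when both points are moved by a
one-parameter subgroup. This requires a single derivative, which vanishes for
two reasons.
\begin{enumerate}
\item The Bessel operators are symmetric. We deduce this from the equivariance
of $\mu$ by one integration by parts (Lemma \ref{symm}).
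\item On $\cO$, the function $\psi$ is annihilated by $\fk$. As in \cite{DS2},
this is Bessel's equation. The constant which is found there by a case
analysis is obtained here from a trace (Lemma \ref{trace}).
\end{enumerate}
Thus the proof uses no principal series, no zeta functions and no
Harish-Chandra modules. We do not even need to know that the Bessel operators
commute, or that they are tangential to $\cO$.

The passage from an invariant kernel to a representation is the classical
Gelfand--Naimark--Segal construction. In the Euclidean case an explicit kernel
on $G/K$ underlies \cite{VR}, and infinitesimally invariant kernels are used
systematically, for a harder integration problem, in \cite{MNO}.

\section{Preliminaries}

This section fixes notation and recalls standard structure theory, for which
see \cite{L}, \cite[\S1]{HKM} and \cite[\S\S1--2]{MS}.

\subsection{Root multiplicities}

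Let $G$ be a real simple Lie group with finite center and finitely many
components. Let $P=LN$ be a parabolic subgroup which has abelian nilradical and
is conjugate to its opposite $\overline P=L\overline N$. We assume that $P$
meets every component of $G$, so that $P$ and $\overline N$ generate $G$. (Two
families of full orthogonal groups in the appendix have an extra coset, which
is dealt with in Section 3. For $GL_{2n}$ one first divides by the center, on
which $\pi_1$ is trivial.)

Let $\theta$ be a Cartan involution preserving $L$, with maximal compact
subgroup $K$ and Cartan decomposition $\g=\fk+\fp$. Then $\theta\fn=\nb$,
$G=PK$, and $M=L\cap K$ equals $P\cap K$. The space $K/M$ is symmetric. Fix a
maximal abelian subspace $\ft$ of the orthogonal complement $\fm^\perp$ of
$\fm$ in $\fk$; its dimension is the rank $n\ge2$.

The roots of $\ft_\C$ in $\g_\C$ form a system of type $C_n$. For the Jordan
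algebras under consideration their multiplicities are as follows, with
$d\ge1$ and $e\ge0$:
\begin{equation}\label{mult}
\begin{array}{c|cc}
 & \text{in }\fk_\C & \text{in }\fp_\C\\ \hline
(\pm\gamma_j\pm\gamma_k)/2,\ \ j\ne k & d & d\\
\pm\gamma_j & e & 1
\end{array}
\end{equation}

\subsection{Cayley transform}\label{cayley}

There are commuting $\mathfrak{sl}_2$-triples
\[
x_j\in\fn,\qquad y_j=-\theta x_j\in\nb,\qquad h_j=[x_j,y_j]\in\fl
\qquad(1\le j\le n)
\]
such that the $x_j-y_j$ form a basis of $\ft$ and
$\gamma_k(x_j-y_j)=2i\delta_{jk}$. The Cayley transform attached to these
triples carries $i\ft$ to $\fa=\sum\R h_j$. Define $\varepsilon_k\in\fa^*$ by
$\varepsilon_k(h_j)=\delta_{jk}$. The roots of $\fa$ in $\fl$ are the
$\varepsilon_j-\varepsilon_k$, and those in $\fn$ are the
$\varepsilon_j+\varepsilon_k$ and $2\varepsilon_j$. The short roots have
multiplicity $2d$. The element $h=\sum h_j$ acts on $\fn,\fl,\nb$ by $2,0,-2$.

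Let $\langle\cdot,\cdot\rangle$ be the multiple of the Killing form for which
$\langle x_j,y_j\rangle=1$. It identifies $\nb$ with the dual of $\fn$. We
write
\[
(Y,Y')=-\langle\theta Y,Y'\rangle,\qquad |Y|=(Y,Y)^{1/2}.
\]
This is a $K$-invariant inner product on $\g$, and the $y_j$ are orthonormal.

The functional $\nu(Z)=\frac12\langle h,Z\rangle$ on $\fl$ restricts to
$\sum\varepsilon_j$ on $\fa$, and satisfies
\begin{equation}\label{nu}
\nu([x,u])=\tfrac12\langle[h,x],u\rangle=\langle x,u\rangle
\qquad(x\in\fn,\ u\in\nb).
\end{equation}
It is the differential of a positive character $e^\nu$ of $L$. Since $P$ is
maximal, every positive character of $L$ is a power of $e^\nu$.

The map $u\mapsto u+\theta u$ is an $M$-isomorphism of $\nb$ onto $\fm^\perp$
which takes $\sum\R y_j$ to $\ft$. Hence every element of $\nb$ is
$M$-conjugate to one of the form $\sum t_jy_j$.

\subsection{The orbit and its measure}

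The minimal orbit is
\[
\cO=L\cdot y_1=\{\,r\,m\cdot y_1 : r>0,\ m\in M\,\}.
\]
Up to a scalar, $\mu$ is the only nonzero Radon measure on $\cO$ which
transforms under $L$ by a character. Its existence is part of the definition of
$\pi_1$ (see \cite[Theorem B]{MS}). We need to know the character.

\begin{lemma}\label{measure}
For $l\in L$ we have
\begin{equation}\label{equiv}
\int f(l\cdot y)\,d\mu(y)=e^{2d\nu}(l)\int f(y)\,d\mu(y).
\end{equation}
The image of $\mu$ under $y\mapsto|y|$ is a multiple of $r^{dn-1}dr$.
\end{lemma}

\begin{proof}
The character is $e^{c\nu}$ for some $c$. Being equivariant, $\mu$ is a smooth
positive density. The element $\exp h_2$ fixes $y_1$, so its determinant on the
tangent space $[\fl,y_1]$ is $e^{-c}$. By $\mathfrak{sl}_2$-theory this tangent
space is the sum of the root spaces for $-2\varepsilon_1$ and
$-\varepsilon_1-\varepsilon_j$ $(j\ge2)$, on which $h_2$ has trace $-2d$.
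Thus $c=2d$. Taking $l=\exp th$, we see that $\mu$ is homogeneous of degree
$dn$. The second assertion follows, since $M\cdot y_1$ is compact.
\end{proof}

The representation $\pi_1$ is therefore given by
\begin{equation}\label{pi}
\pi_1(\exp x)f(y)=e^{-i\langle x,y\rangle}f(y),\qquad
\pi_1(l)f(y)=e^{d\nu}(l)\,f(l^{-1}\cdot y)
\end{equation}
for $x\in\fn$ and $l\in L$. It preserves the inner product
$(f_1\,|\,f_2)=\int f_1\overline{f_2}\,d\mu$. It is irreducible, because an
operator commuting with $N$ is multiplication by a function, and if it also
commutes with $L$ then this function is constant.

\section{The representation of $G$}

It is convenient to work with smooth functions on all of
$\nb\setminus\{0\}$, and to restrict them to $\cO$ only when integrating.
Formula \eqref{pi} defines an action of $P$ on such functions, which we again
denote by $\pi_1$.

\subsection{The Bessel function}

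For real $\lambda$ put $\phi_\lambda(w)=w^{-\lambda/2}K_\lambda(\sqrt w)$, so
that $\psi(y)=\phi_\tau(|y|^2)$. We use the following classical facts
\cite{W}. The function $K_\lambda$ is positive, and for every $\delta>0$ it is
bounded on $(0,\infty)$ by a multiple of $r^{-|\lambda|-\delta}$. We have
$\phi_\lambda'=-\frac12\phi_{\lambda+1}$. Finally, Bessel's equation reads
\begin{equation}\label{ode}
4w\,\phi_\tau''+4(\tau+1)\,\phi_\tau'=\phi_\tau .
\end{equation}

Let $\cE$ be the space of smooth functions $f$ on $\nb\setminus\{0\}$ such
that
\begin{equation}\label{est}
|\partial^\alpha f(y)|\le C_{\alpha,s}\,|y|^{-s-|\alpha|}\qquad(y\ne0)
\end{equation}
for every multi-index $\alpha$ and every $s>d-1$. By the chain and product
rules, $\cE$ is stable under $P$ and under its Lie algebra $\fl+\fn$. The
resulting constants in \eqref{est} can be chosen uniformly over compact subsets
of $P$ and of $\fl+\fn$.

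\begin{lemma}\label{size}
{\rm(1)} The function $\psi$ belongs to $\cE$.

{\rm(2)} A continuous function on $\cO$ which is $O(|y|^{-s})$ for every
$s>2d-1$ is $\mu$-integrable. In particular, the functions in $\cE$ are
integrable and square integrable.
\end{lemma}

\begin{proof}
(1) The derivative $\partial^\alpha\psi$ is a sum of terms
$Q(y)\,\phi_{\tau+j}(|y|^2)$, where $j\ge0$ and $Q$ is a homogeneous polynomial
of degree $2j-|\alpha|$. Such a term is $O(|y|^{-s-|\alpha|})$ whenever
$s>\tau+|\tau+j|-j$, and $\tau+|\tau+j|-j\le\tau+|\tau|\le d-1$.

(2) Use Lemma \ref{measure} and the inequality $dn\ge2d$, taking
$s=2d-\frac12$ on $|y|\le1$ and $s=dn+1$ on $|y|\ge1$.
\end{proof}

Since $M$ fixes $\psi$ and $G/K=P/M$, we may define
\[
\psi_z=\pi_1(p)\psi\in\cE\qquad\text{for } z=pK,\ p\in P .
\]
Theorem \ref{main} will follow at once from the next statement.

\begin{proposition}\label{key}
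For all $g\in G$ and $z,z'\in G/K$ we have
$(\psi_{gz}\,|\,\psi_{gz'})=(\psi_z\,|\,\psi_{z'})$.
\end{proposition}

We prove it at the end of Subsection \ref{Kinv}, after four lemmas.

\subsection{The Bessel operators}

Fix an orthonormal basis $\{\xi_a\}$ of $\fn$. The functions
$\langle\xi_a,y\rangle$ are coordinates on $\nb$, with partial derivatives
$\partial_a$. The derivative in the direction $u\in\nb$ is
$\partial_u=\sum_a\langle\xi_a,u\rangle\partial_a$. For $Z\in\fl$ put
$D_Zf(y)=\frac{d}{dt}f(\exp(tZ)\cdot y)|_{t=0}$.

Given $u\in\nb$, define
\[
Z_a=[\xi_a,u]\in\fl,\qquad
q_{ab}(y)=\langle[\xi_a,u],[\xi_b,y]\rangle=-\langle u,[\xi_a,[\xi_b,y]]\rangle .
\]
Since $\fn$ is abelian, $q_{ab}=q_{ba}$. Since
$\langle\xi_b,[Z_a,y]\rangle=-q_{ab}(y)$, we have
\begin{equation}\label{DZ}
D_{Z_a}=-\sum_b q_{ab}\,\partial_b .
\end{equation}
The Bessel operator attached to $u$ is
\begin{equation}\label{B}
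B_u=d\,\partial_u+\frac12\sum_{a,b}q_{ab}\,\partial_a\partial_b
   =d\,\partial_u-\frac12\sum_a D_{Z_a}\partial_a .
\end{equation}
We define a linear map $\omega$ from $\g=\fn+\fl+\nb$ to differential operators
by
\[
\omega(x)=-i\langle x,y\rangle,\qquad
\omega(Z)=d\cdot\nu(Z)-D_Z,\qquad
\omega(u)=-iB_u .
\]
On $\fl+\fn$ this is the differential of $\pi_1$.

\begin{lemma}\label{cov}
For $p\in P$ and $Y\in\g$ we have
$\pi_1(p)\,\omega(Y)\,\pi_1(p)^{-1}=\omega(\Ad(p)Y)$.
\end{lemma}

\begin{proof}
Formula \eqref{B} gives the same operator for every basis of $\fn$, orthonormal
or not, and it involves only the bracket and the invariant form. This settles
the case $p\in L$.

Conjugation of a differential operator by $\pi_1(\exp x)=e^{\omega(x)}$ is
given by the terminating series $\exp(\ad\omega(x))$. So for $p\in N$ it is
enough to check that $[\omega(x),\omega(Y)]=\omega([x,Y])$ for $x\in\fn$. This
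holds for $Y\in\fl+\fn$ because $\pi_1$ is a representation. For $Y=u\in\nb$,
formulas \eqref{B}, \eqref{nu} and \eqref{DZ} give
\[
[\omega(\xi_a),\omega(u)]=[B_u,\langle\xi_a,y\rangle]
=d\,\langle\xi_a,u\rangle+\sum_b q_{ab}\,\partial_b=\omega(Z_a).\qedhere
\]
\end{proof}

\begin{lemma}\label{symm}
For $u\in\nb$ and $f_1,f_2\in\cE$ we have
\[
\int (B_uf_1)\,f_2\,d\mu
=-\frac12\sum_{a,b}\int q_{ab}\,(\partial_af_1)(\partial_bf_2)\,d\mu .
\]
Consequently $(\omega(u)f_1\,|\,f_2)+(f_1\,|\,\omega(u)f_2)=0$.
\end{lemma}

\begin{proof}
Put $F_a=f_2\,\partial_af_1$. By \eqref{est}, the functions $F_a$ and $D_ZF_a$,
and all the other integrands below, are $O(|y|^{-s})$ for every $s>2d-1$. Also
$|\exp(tZ)\cdot y|$ is comparable to $|y|$, uniformly for $|t|\le1$. By Lemma
\ref{size}(2) we may therefore differentiate \eqref{equiv} under the integral
sign, as is done in \cite{DS2}, and obtain
\[
\int D_ZF_a\,d\mu=2d\cdot\nu(Z)\int F_a\,d\mu .
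\]
Take $Z=Z_a$ and sum over $a$. Since $\nu(Z_a)=\langle\xi_a,u\rangle$, the
result is
\[
\frac12\sum_a\int D_{Z_a}(f_2\,\partial_af_1)\,d\mu
=d\int f_2\,\partial_uf_1\,d\mu .
\]
Substituting this in the second form of \eqref{B} and using the product rule,
we find
\[
\int (B_uf_1)\,f_2\,d\mu=\frac12\sum_a\int(\partial_af_1)(D_{Z_a}f_2)\,d\mu .
\]
By \eqref{DZ} this is the stated formula. Its right side is symmetric in $f_1$
and $f_2$, and $B_u$ has real coefficients. Hence $-iB_u$ is skew-Hermitian on
$\cE$.
\end{proof}

\subsection{Invariance of the kernel}\label{Kinv}

To apply $B_u$ to a radial function we need the trace of the matrix $(q_{ab})$.

\begin{lemma}\label{trace}
For all $u,y\in\nb$ we have
$\sum_a\langle[\xi_a,u],[\xi_a,y]\rangle=2(1-e)\,(u,y)$.
\end{lemma}

\begin{proof}
Both sides are $M$-invariant symmetric bilinear forms, so we may assume that
$y=u=\sum t_jy_j$. As $(\ad u)^2$ vanishes on $\fl+\nb$, the left side is
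\[
\sum_a\bigl(\xi_a,\theta(\ad u)^2\xi_a\bigr)=\tr_\g\bigl(\theta(\ad u)^2\bigr).
\]
Write $\ad u=A+C$, where $A=\frac12\ad(u+\theta u)$ commutes with $\theta$ and
$C=\frac12\ad(u-\theta u)$ anticommutes with $\theta$. The operators
$\theta AC$ and $\theta CA$ interchange $\fk$ and $\fp$, so they have trace
zero. So does $\theta C^2$, because
$\tr(\theta C^2)=\tr(C\theta C)=-\tr(\theta C^2)$. What remains is
\[
\tr(\theta A^2)=\tr_\fk A^2-\tr_\fp A^2 .
\]
Now $\frac12(u+\theta u)$ lies in $\ft$, and $\gamma_j$ takes the value $-it_j$
on it. By \eqref{mult} the short roots cancel, and the long roots contribute
$2(e-1)\sum_j(-it_j)^2=2(1-e)|u|^2$.
\end{proof}

\noindent\emph{Remark.} This cancellation of the short roots is the step that
fails for the Euclidean algebras and for $\R^{p,q}$ with $p\ne q$.

\begin{lemma}\label{fixed}
For every $W\in\fk$, the function $\omega(W)\psi$ vanishes on $\cO$.
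\end{lemma}

\begin{proof}
This is clear for $W\in\fm$, so let $W=u+\theta u$ with $u\in\nb$. Then
$\omega(W)=-i\bigl(B_u-(u,y)\bigr)$. We have
$|y|^2=\sum_a\langle\xi_a,y\rangle^2$ and
$\sum_a\langle\xi_a,y\rangle\,\xi_a=-\theta y$, so the chain rule gives
\[
B_u\psi=2\,\langle[\theta y,u],[\theta y,y]\rangle\,\phi_\tau''
+\Bigl(2d\,(u,y)+\sum_aq_{aa}(y)\Bigr)\phi_\tau',
\]
with the derivatives of $\phi_\tau$ evaluated at $|y|^2$. For $y\in\cO$ we have
\[
\langle[\theta y,u],[\theta y,y]\rangle=2|y|^2\,(u,y).
\]
Indeed, by homogeneity and $M$-invariance it is enough to check this at
$y=y_1$ for all $u$, where it reads
$\langle[x_1,u],h_1\rangle=2\langle u,x_1\rangle$. Using Lemma \ref{trace}, the
equality $2(d+1-e)=4(\tau+1)$ and \eqref{ode}, we conclude that on $\cO$
\[
B_u\psi=(u,y)\bigl(4|y|^2\phi_\tau''+2(d+1-e)\,\phi_\tau'\bigr)=(u,y)\,\psi .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
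The elements $g$ for which the assertion holds form a subgroup. It contains
$P$, since $\psi_{pz}=\pi_1(p)\psi_z$ and $\pi_1(p)$ is unitary. We must show
that it contains $\overline N$.

Let $u\in\nb$ and $z=g_0K$, and put $z(t)=\exp(tu)z$. By the Iwasawa
decomposition we can write $\exp(tu)g_0=p(t)k(t)$ with smooth curves $p(t)$ in
$P$ and $k(t)$ in $K$. Differentiation gives
\[
u=Y+\Ad(p)W,\qquad\text{where } Y=\dot p\,p^{-1}\in\fl+\fn,\quad
W=\dot k\,k^{-1}\in\fk .
\]
Since $\psi_{z(t)}=\pi_1(p(t))\psi$, Lemma \ref{cov} shows that, pointwise on
$\nb\setminus\{0\}$,
\[
\frac{d}{dt}\psi_{z(t)}=\omega(Y)\psi_{z(t)}
=\omega(u)\psi_{z(t)}-\pi_1(p)\,\omega(W)\psi .
\]
The last term vanishes on the $L$-stable set $\cO$, by Lemma \ref{fixed}. Thus
\begin{equation}\label{flow}
\frac{d}{dt}\psi_{z(t)}=\omega(u)\psi_{z(t)}\quad\text{on }\cO ,
\end{equation}
and the same holds for $z'(t)=\exp(tu)z'$.

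The function $\psi_{z(t)}$ and its derivative $\omega(Y)\psi_{z(t)}$ satisfy
\eqref{est} locally uniformly in $t$, and likewise for $z'$. So Lemma
\ref{size}(2) allows us to differentiate under the integral sign, and by Lemma
\ref{symm}
\[
\frac{d}{dt}(\psi_{z(t)}\,|\,\psi_{z'(t)})
=(\omega(u)\psi_{z(t)}\,|\,\psi_{z'(t)})
+(\psi_{z(t)}\,|\,\omega(u)\psi_{z'(t)})=0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{final}

The function $\psi$ is a nonzero element of $L^2(\cO,d\mu)$ and $\pi_1$ is
irreducible, so the vectors $\psi_z$ span a dense subspace. By Proposition
\ref{key}, for each $g\in G$ the rule
\[
U(g)\sum_j c_j\psi_{z_j}=\sum_j c_j\psi_{gz_j}
\]
preserves norms. It is therefore well defined, and extends to a unitary
operator. Clearly $U(gg')=U(g)U(g')$. The map $z\mapsto\psi_z$ is continuous
from $G/K=P/M$ to $L^2(\cO,d\mu)$, so $U$ is strongly continuous. For $p\in P$
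we have $U(p)\psi_z=\psi_{pz}=\pi_1(p)\psi_z$, so $U$ extends $\pi_1$. Finally
$K$ fixes the base point of $G/K$, and hence $U(K)$ fixes $\psi$. \qed

\section{The spherical function of $\pi_1$}

The link with the principal series, which is the starting point of \cite{DS2},
can now be recovered as a consequence. Let $\rho$ be the half sum of the
positive restricted roots for a minimal parabolic subgroup contained in $P$.

\begin{corollary}\label{ps}
The function $\Phi(g)=\int\psi_{gK}\,d\mu$, whose restriction to $N$ is the
Fourier transform of $\psi\,d\mu$, is the spherical vector of the unnormalized
induced representation $\Ind_{\overline P}^G(e^{-d\nu})$. The spherical
function $\varphi(g)=(\psi_{gK}\,|\,\psi)/(\psi\,|\,\psi)$ has parameter
$\rho-d\nu$.
\end{corollary}

\begin{proof}
The function $\Phi$ is right $K$-invariant and $\Phi(1)>0$. By \eqref{equiv}
and \eqref{pi} we have $\Phi(lg)=e^{-d\nu}(l)\Phi(g)$. The proof of Lemma
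\ref{symm} remains valid for $f_2=1$, because $d\le 2d-1$, and gives
$\int B_uf\,d\mu=0$ for $f\in\cE$. By \eqref{flow}, $\Phi$ is therefore left
$\overline N$-invariant. This proves the first assertion.

The $K$-fixed vectors of the irreducible representation $U$ form a line, so
$\int_K\psi_{kgK}\,dk=\varphi(g)\psi$. Integrating over $\cO$ we get
$\varphi(g)=\Phi(1)^{-1}\int_K\Phi(kg)\,dk$. This is Harish-Chandra's integral
for the parameter $\rho-d\nu$.
\end{proof}

\noindent\emph{Example.} Let $G$ be the full group $O_{2n,2n}$ or $O_{4n}(\C)$.
Here $P$ and $\overline N$ generate the subgroup of determinant $1$, which has
the same symmetric space, and to which the results above apply. In standard
coordinates $\rho-d\nu$ is a multiple of $(2n-2,\dots,1,0,-1)$. It is fixed by
an element $\sigma\in K$ of determinant $-1$ which changes the sign of the
vanishing coordinate. Hence $\varphi(\sigma g\sigma^{-1})=\varphi(g)$. Since
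$(\psi_{gK}\,|\,\psi_{g'K})=\varphi(g'^{-1}g)\,(\psi\,|\,\psi)$, Proposition
\ref{key} holds for $\sigma$ as well. Subsection \ref{final} then proves
Theorem \ref{main} for the full group.

\appendix
\section{The groups and their multiplicities}

The list of groups and the values of $d$ and $e$ are taken from \cite{DS2}.
They are not used in Section 2.
\[
\begin{array}{|l|c|c|c|}
\hline
G & d & e & 2\tau\\ \hline
GL_{2n}(\R) & 1 & 0 & 0\\
O_{2n,2n} & 2 & 0 & 1\\
E_{7(7)} & 4 & 0 & 3\\
O_{p+2,p+2} & p & 0 & p-1\\ \hline
Sp_n(\C) & 1 & 1 & -1\\
GL_{2n}(\C) & 2 & 1 & 0\\
O_{4n}(\C) & 4 & 1 & 2\\
E_7(\C) & 8 & 1 & 6\\
O_{p+4}(\C) & p & 1 & p-2\\ \hline
Sp_{n,n} & 2 & 2 & -1\\
GL_{2n}(\mathbb H) & 4 & 3 & 0\\ \hline
\end{array}
\]

\end{document}
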